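# From a Trapped Membrane to Lines, Rings and Φ Patterns: Snake Spectrum of a Planar Soliton in a Superfluid Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the long-wavelength snake modes of a planar dark soliton in a harmonically trapped superfluid. For the unitary Fermi gas in a waveguide, the squared growth rates are integer multiples of a single scale. The line, cross, ring and Φ modes grow in the ratio $1:\sqrt2:\sqrt3:\sqrt5$. These ratios follow from scale invariance and an adiabatic soliton core, with no mean-field approximation. For the Gross-Pitaevskii and unitary order-parameter equations, we prove that the rates are limits of true Bogoliubov eigenvalues, with an error bound that includes the edge of the cloud. We also find where an imprinted soliton first weakens, for an arbitrary current-phase relation. Gravity moves this point to the upper half of the plane, the side on which the puncture was observed.

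---

A planar dark soliton has a positive tension and a negative mass, so any long ripple on its surface grows [1,2]. This snake instability starts the conversion of solitons into vortices. In a unitary Fermi gas, Ku *et al.* followed the conversion by tomography [3]. The plane undulated, opened in its upper half, and passed through ring and Φ-like structures before leaving one vortex. The measured growth rates decreased with mode number, opposite to the trend in a uniform gas. They attributed this in part to the transverse inhomogeneity of the cloud, and left a quantitative theory open.

Existing results cover other regimes. In a uniform superfluid the long-wavelength rate is proportional to the wave number [2], as mean-field calculations for fermions confirm [4]. Landau's quasiparticle picture [5] has been extended to curved solitons [6]. It gives explicit spectra for stripes, rings and shells, all of which have constant density along the soliton [7]. For a plane that cuts through a trapped cloud, the Bogoliubov equations have been solved numerically [8]. Muñoz Mateo and Brand found approximate thresholds for the individual modes [9]. Diagonalizing a two-function ansatz, they also found rates that rise linearly with the chemical potential $\mu$ [10]. Density-functional simulations reproduce the stages of the cascade at $\mu/\hbar\omega_\perp\approx3.5$ [11], whereas the experiment had $\mu/\hbar\omega_\perp\approx54$.

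In this Letter, we determine the snake modes that extend over the whole cloud when $\mu\gg\hbar\omega_\perp$. They form a tower whose rates are independent of $\mu$. We first derive this tower for a strongly correlated gas, and then prove its existence for the order-parameter equation. Finally, we apply the same theory to the phase imprint of Ref. [3].

We consider atoms of mass $m$ at zero temperature in the potential $V(\mathbf r)+m\omega_z^2z^2/2$, where $\mathbf r=(x,y)$ and $\min V=0$. The equation of state is $n\propto\mu^\gamma$, with $\gamma=3/2$ at unitarity and $\gamma=1$ in a Bose-Einstein condensate (BEC). We write
$$a=1-V/\mu,\qquad \alpha=\gamma+\tfrac12 .$$
Two assumptions enter, as in Refs. [2,5]. First, the uniform gas has a smooth branch of planar solitons, with excess grand-canonical energy per area $E=\sigma+Mv^2/2+\dots$ at velocity $v$, and $M<0$. Second, the core follows slow deformations adiabatically.

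The soliton is then a membrane with Lagrangian $\int dA\,(-\sigma+Mv^2/2+\dots)$, evaluated at the local chemical potential. A nonuniform velocity also modulates the phase step by $\delta\phi\sim v/c$, where $c$ is the speed of sound, and so drives a bulk flow. In a cloud of radius $R$ this flow costs an energy per area of order $n\hbar^2\delta\phi^2/mR$. That is smaller than the core term $|M|v^2\sim mn\xi v^2$ by a factor $\xi/R$, where $\xi\sim\hbar/mc$ is the healing length.

To leading order in $\xi/R$, a small displacement $Z(\mathbf r,t)$ therefore has the Lagrangian
$$L=\frac12\int d^2r\left[M\dot Z^2-\sigma|\nabla Z|^2+m\omega_z^2\frac{d\sigma}{d\mu}Z^2\right].\tag{1}$$
Dimensional analysis gives $\sigma\propto(\mu a)^\alpha$ and $M\propto(\mu a)^{\alpha-1}$. At unitarity these powers are exact, because $\mu$ is the only scale. The ratio $\Lambda=m(d\sigma/d\mu)/|M|$ is thus a pure number, and Eq. (1) yields
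$$\ddot Z=-\frac{\Lambda\mu}{\alpha m}\,a^{1-\alpha}\,\nabla\cdot(a^\alpha\nabla Z)-\Lambda\omega_z^2Z.\tag{2}$$
A rigid displacement oscillates at $\sqrt\Lambda\,\omega_z$. Hence $\Lambda=(T_z/T_s)^2$ is fixed by the ratio of the trap period to the soliton period [12]. It contains all the microscopic physics that enters Eq. (2).

In the coordinate $\mathbf X=\mathbf r/R$, the normal modes solve
$$-\nabla\cdot(a^\alpha\nabla Z)=\lambda\,a^{\alpha-1}Z.\tag{3}$$
No boundary condition has to be imposed. The singular solution behaves as $a^{1-\alpha}$ at the edge and has infinite energy.

For $V=m\omega_\perp^2r^2/2$ we take $R$ to be the Thomas-Fermi radius, so that $a=1-\rho^2$ with $\rho=r/R$. Equation (3) becomes
$$-(1-\rho^2)\nabla^2Z+2\alpha\rho\,\partial_\rho Z=\lambda Z .$$
The left side maps $\rho^Ne^{il\theta}$ to $(N^2-l^2+2\alpha N)\rho^Ne^{il\theta}$ plus a term of lower degree. It is also symmetric for the weight $a^{\alpha-1}$. Its eigenfunctions are therefore the complete set of orthogonal polynomials
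$$Z_{pl}=\rho^l\,P_p^{(\alpha-1,l)}(2\rho^2-1)\,e^{\pm il\theta},\qquad p,l=0,1,2,\dots,$$
where $P_p^{(\alpha-1,l)}$ is a Jacobi polynomial and $N=2p+l$. The modes evolve as $e^{\pm\Gamma_{pl}t}$, with
$$\Gamma_{pl}^2=\Lambda\left\{\omega_\perp^2\left[2p+l+\frac{2p(p+l)}{\alpha}\right]-\omega_z^2\right\}.\tag{4}$$
At unitarity $\alpha=2$, and
$$\boxed{\;\Gamma_{pl}^2=\Big(\frac{T_z}{T_s}\Big)^2\Big\{\big[(p+1)(p+l+1)-1\big]\,\omega_\perp^2-\omega_z^2\Big\}.\;}\tag{5}$$

The mode $(0,0)$ is the axial oscillation. The tilt $(0,1)$ has zero rate in a spherical trap, as rotational symmetry requires. The nodal lines of a mode are the places where the soliton stays black, and they become vortex lines [9]. The modes associated with the simplest vortex patterns are listed below.

| $(p,l)$ | Pattern | $Z$ at unitarity | Bracket in Eq. (4), unitarity | Bracket in Eq. (4), BEC |
|---|---|---|---|---|
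| $(0,1)$ | line | $y$ | 1 | 1 |
| $(0,2)$ | cross | $xy$ | 2 | 2 |
| $(1,0)$ | ring | $1-3\rho^2$ | 3 | 10/3 |
| $(1,1)$ | Φ | $y(1-2\rho^2)$ | 5 | 17/3 |

The ratios of $\Gamma_{pl}^2+\Lambda\omega_z^2$ contain no adjustable parameter. For the absolute scale, we take the Bogoliubov–de Gennes value $\Lambda\approx1/3$ [12] and the trap of Ref. [3]. The four $e$-folding times are then $4.0$, $2.8$, $2.3$ and $1.8$ ms. The first puncture was seen at 7 ms.

Equation (2) also has a meaning in anharmonic traps. A gas flattened by a tight harmonic potential along $z$ has a column density proportional to $a^\alpha$. Its hydrodynamic modes therefore obey Eq. (3), a problem solved for the harmonic BEC by Stringari [13]. For any $V$, each in-plane frequency $\Omega$ of such a pancake gives a snake rate through $\Gamma^2=\Lambda(\Omega^2-\omega_z^2)$.

One may doubt that these modes exist in the full dynamics. The local-density approximation fails at the edge, where the modes have their largest amplitude. The soliton also has short-wavelength instabilities, with rates ranging from zero up to order $\mu/\hbar$, which could mix with them.

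We settle this question for the order-parameter equation in a waveguide ($\omega_z=0$),
$$i\partial_t\Psi=-\nabla^2\Psi-a(\varepsilon\mathbf r)\Psi+|\Psi|^q\Psi,\qquad q=2/\gamma,\quad 1\le\gamma<2.\tag{6}$$
This is the Gross-Pitaevskii equation for $\gamma=1$ and the extended Thomas-Fermi model of the unitary gas [14] for $\gamma=3/2$. The units are $\xi=\hbar/\sqrt{2m_B\mu_B}$ and $\hbar/\mu_B$, with $m_B=2m$ and $\mu_B=2\mu$ for pairs. The small parameter is $\varepsilon=\xi/R$. In a harmonic trap $\varepsilon=\hbar\omega_\perp/2\mu_B$, so $\omega_\perp=2\varepsilon$ in these units.

We assume that $a(\mathbf X)$ is smooth, with bounded second derivatives. The region $D=\{a>0\}$ is bounded and connected, and $\nabla a\ne0$ on its edge. Outside any neighborhood of $\overline D$, $a$ stays bounded away from zero.

The planar soliton $\psi$ is the bounded stationary solution that is odd in $z$ and positive for $z>0$. Perturbations $\Psi=\psi+u+iw$ obey
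$$\dot u=L_-w,\qquad \dot w=-L_+u,$$
$$L_-=-\nabla^2-a+|\psi|^q,\qquad L_+=L_-+q|\psi|^q.\tag{7}$$
We measure displacements by their energy norm $\langle u,L_+u\rangle^{1/2}$, which ignores rigid translations.

**Theorem.** *Let $Z$ solve Eq. (3) with $\lambda>0$ and be smooth up to the edge, as all $Z_{pl}$ are. Put $\Gamma^2=\varepsilon^2\lambda\sigma_1/m_1$, with the positive constants $\sigma_1,m_1$ of Eq. (S1). For all sufficiently small $\varepsilon$, Eq. (7) has a square-integrable mode with a real growth rate $\Gamma_\varepsilon>0$ such that*
$$\left|\Gamma_\varepsilon^2/\Gamma^2-1\right|\le C\varepsilon^{(\alpha-1)/3}.\tag{8}$$
*Moreover, for $0<\nu<1$, the displacement $Z\,\partial_z\psi$ lies in the span of the unstable modes with $|\Gamma_\varepsilon^2/\Gamma^2-1|<\nu$, up to a relative error $C\varepsilon^{(\alpha-1)/3}/\nu$ in the energy norm. The constant $C$ depends only on $a$, $\gamma$ and $Z$.*

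The proof is in the Supplemental Material. In a harmonic trap the theorem gives Eq. (4) with $\Lambda=\alpha\sigma_1/2m_1$. For a BEC this equals $1/2$, in agreement with the known soliton period [5,15].

Polynomials approximate any smooth function together with its gradient. As $\varepsilon\to0$, the energy of *every* smooth deformation is therefore carried by modes whose rates tend to those of Eq. (4). The remaining modes have vanishing weight, although the faster ones eventually take over once they are seeded.

We now turn to the imprint. By scale invariance, a uniform phase step produces a uniform Mach number, so initially $\dot Z=v_0\sqrt a$. This is the drum profile proposed in Ref. [3]. On the central slice it gives the Fourier amplitudes
$$A_n\simeq v_0t\left|\int_{-1}^1\sqrt{1-X^2}\cos(n\pi X)\,dX\right|=v_0t\,\frac{|J_1(n\pi)|}{n}.$$
Their initial slopes are in the ratio $1:0.37:0.21:0.14:0.10$. The seed alone thus produces linear growth and slopes that decrease with $n$. The intrinsic rates of Eq. (5) increase with $p$ and $l$, so the observed trend does not imply an inverted spectrum.

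The next order in time shows where the plane weakens. Let $\mathcal E=E/\mu_{\rm loc}^\alpha$ be the soliton energy in local units. It depends only on the Mach number, and it falls as the soliton becomes faster and shallower. For arbitrary $v_0$, the nonlinear membrane equation gives (see Supplemental Material)
$$\ln\frac{\mathcal E(\mathbf r,t)}{\mathcal E(0)}=-\frac{v_0^2t^2}{4\mu}\left[S(\mathbf r)-2\alpha m\omega_z^2\right]+O(t^4),\qquad S=\frac{\nabla\cdot(n\nabla V)}{n}.\tag{9}$$
Neither $\Lambda$ nor the unknown current-phase relation appears in this result. In a harmonic waveguide at unitarity, the disc $\rho^2<2/5$ fades while the surrounding annulus deepens. This is the tendency needed to form a hole surrounded by a ring.

In the optical trap of Ref. [3], of depth $V_0$, gravity adds a term $C_3\,yr^2$ with $C_3=\beta m\omega_\perp^2/2R$. Its role in the later vortex motion was identified in Ref. [16]. To first order in $\beta$, it moves the maximum of $S$ to
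$$y_*=\frac{\beta R}{\gamma+2\mu/V_0}.\tag{10}$$
The reported values $\beta=0.16(8)$ and $\mu/V_0\approx0.34$ give $y_*=+0.07(4)R$, whichever way the soliton moves. The plane thus starts to fade above the axis, on the side where it was seen to open. This is an early-time criterion, and we compare only its sign with the data.

In conclusion, we have found the long-wavelength snake spectrum of a trapped planar soliton, and proved that it survives the edge of the cloud in the order-parameter theory. For the strongly correlated gas, Eq. (5) rests on the two assumptions stated above Eq. (1). The axial-trap term is likewise derived only within the membrane theory. The bound (8) is asymptotic, with $\varepsilon^{1/3}\approx1/6$ in Ref. [3] and a constant that we have not evaluated. We have not fitted the measured amplitudes or derived the later stages of the cascade. Imprinting weak polynomial phase patterns would test Eq. (5) mode by mode. It would also determine $T_s/T_z$ for a soliton that decays long before completing one oscillation.

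---

## SUPPLEMENTAL MATERIAL

**Conventions.** We prove the theorem by building an approximate mode and converting it into a true one with a self-adjoint operator. Constants $C,c>0$ are independent of $\varepsilon$. A prime denotes the axial derivative, and $\mathbf X=\varepsilon\mathbf r$. We set
$$\delta=K_0\varepsilon^{2/3},\qquad d=\max(a,\delta),\qquad \kappa=\varepsilon^2/d^3,$$
where $K_0$ is a large constant fixed below. The parameter $\kappa$ measures the local error of the Thomas-Fermi approximation. Since $\nabla a\ne0$ on the edge, for fixed $B$ and $k<-1$ we have
$$\int_{a>-B\delta}d^k\,d^2X\le C\delta^{k+1}.$$
Note that $3/2\le\alpha<5/2$.

**Uniform soliton.** Let $F(s)$ be the odd solution of $F''+F-|F|^qF=0$ with $F(\infty)=1$. It satisfies
$$F'^2=\int_{F^2}^1(1-t^{1/\gamma})\,dt .$$
We also need the bounded even solution of $(-\partial_s^2-1+|F|^q)G=F'$. It is $G=F\vartheta$, where $\vartheta$ is odd and
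$$\vartheta'=\tfrac12(F^{-2}-1),\qquad \vartheta=-\frac1{2F'(0)^2s}+O(s)\quad(s\to0).$$
Both $F$ and $G$ are $C^3$ and approach constants exponentially fast. Define
$$\sigma_1=\int F'^2\,ds,\qquad m_1=-\int GF'\,ds.\tag{S1}$$

To see that $m_1>0$, write $m_1=\int_0^\infty\vartheta\,(1-F^2)'\,ds$ and integrate by parts twice from $s_0\to0^+$. The poles cancel, leaving
$$m_1=-\frac12\int_0^1\frac{dH}{dF}\frac{dF}{F},\qquad H=\frac{(1-F^2)^2}{F'}.$$
The inequalities $(1-t)/\gamma\le1-t^{1/\gamma}\le1-t$ give
$$\frac{d\ln H}{d(F^2)}=-\frac2{1-F^2}+\frac{1-F^{q}}{2F'^2}\le\frac{\gamma-2}{1-F^2}<0 .$$
Hence $m_1>0$. For $\gamma=1$ one finds $\sigma_1=2\sqrt2/3$ and $m_1=\sqrt2$.

**Trapped soliton.** Put $Y(b,z)=b^{\gamma/2}F(\sqrt b\,z)$, and $\psi_0=Y(a,z)$ in $D$. For $z>0$, $Y$ increases with $b$, and $|bY_b|+|b^2Y_{bb}|\le CY$. Let $\mathcal N[f]=-\nabla^2f-af+|f|^qf$. For any positive $b(\mathbf r)$,
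$$\mathcal N[Y(b,z)]=(b-a)Y-\nabla_\perp^2Y,\qquad |\nabla_\perp^2Y|\le CY\left(\frac{|\nabla b|^2}{b^2}+\frac{|\nabla^2b|}{b}\right).$$

*Upper barrier.* Choose a smooth $\tilde a\ge a$ that equals $a$ where $a\ge-1$, is below $-1$ elsewhere, and is bounded together with its first two derivatives. Let $b_+$ be the positive root of $b_+=\tilde a+K\varepsilon^2/b_+^2$. Differentiation gives $0<db_+/d\tilde a<1$ and $|d^2b_+/d\tilde a^2|\le3/b_+$. Thus $|\nabla_\perp^2Y|\le C\varepsilon^2Y/b_+^2$, with $C$ independent of $K$. For large $K$, $Y(b_+,z)$ is a supersolution on $z>0$.

*Lower barriers.* Take a point $\mathbf r_0$ where $a=a_0\ge\delta/2$. Take a disc around it of radius $\ell=ca_0/\varepsilon$, on which $|a-a_0|\le a_0/4$. Set
$$\tau=(1-|\mathbf r-\mathbf r_0|^2/\ell^2)_+,\qquad b_-=a-K'\varepsilon^2/a_0^2 .$$
As long as $b_-\ge a_0/2$,
$$\frac{\mathcal N[\tau^4Y(b_-,z)]}{\tau^4Y(b_-,z)}\le-\frac{K'\varepsilon^2}{a_0^2}+\frac1{\ell^2}\left[-\frac{48(1-\tau)}{\tau^2}+\frac C\tau\right].$$
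The bracket is bounded above on $0<\tau\le1$. Choosing $K'$ large, and then $K_0$ large, makes $\tau^4Y(b_-,z)$ a subsolution lying below $Y(b_+,z)$.

*Existence.* Starting from $Y(b_+,z)$, iterate
$$f\mapsto(-\nabla^2-a+K_1)^{-1}(K_1f-|f|^qf)$$
with $K_1$ large. This map preserves oddness, monotonicity in $z$, and order on $z>0$. The iterates decrease there to a solution $\psi$ that lies above all the lower barriers. Consequently
$$|\psi-\psi_0|\le C\kappa|\psi_0|\quad(a\ge\delta/2),\qquad |\psi|\le Cd^{\gamma/2}\quad\text{everywhere}.\tag{S2}$$
The derivative $\psi'$ solves $L_+\psi'=0$ and is strictly positive by the maximum principle. Therefore
$$Q(f):=\langle f,L_+f\rangle=\int\psi'^2\,|\nabla(f/\psi')|^2\ge0.\tag{S3}$$
In the same way, $L_-\psi=0$ shows that $L_-\ge0$ on functions vanishing at $z=0$.

*Uniqueness.* We use the argument of Ref. [17]. Two planar solitons $\psi_1,\psi_2$ both decay exponentially in $r$, by the maximum principle. Let $\zeta(z)$ be a cutoff on a length $L$. Apply the positivity of the operator $L_-$ of each soliton to $\zeta$ times the other, and add. This gives
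$$\int_{z>0}\zeta^2(\psi_1^2-\psi_2^2)(\psi_1^q-\psi_2^q)=O(1/L).$$
Letting $L\to\infty$ shows that $\psi_1=\psi_2$.

**Estimates on the soliton.** For $a\ge\delta$, subtract the equations for $\psi$ and $\psi_0$ and rescale a ball of radius $a^{-1/2}$ to unit size. The source term $\nabla_\perp^2\psi_0$ has relative size $\kappa$ in $C^1$. Interior gradient and Schauder estimates [18], together with (S2), give
$$|\nabla^k(\psi-\psi_0)|\le C\kappa\,a^{(\gamma+k)/2},\qquad k=0,1,2.\tag{S4}$$
This $C$ is independent of $K_0$. We now fix $K_0$ so large that $\psi'\ge\psi_0'/2$ wherever $a\ge\delta$ and $|z|\sqrt a\le1$. Later constants may depend on $K_0$.

Harnack's inequality and the gradient estimate for the positive solution $\psi'$ give, everywhere,
$$|\nabla\psi'|\le C(d+|a|)^{1/2}\psi'.\tag{S5}$$
The edge layer is only a bounded number of lengths $\delta^{-1/2}$ thick. For any fixed $B$, (S4) and (S5) therefore imply
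$$c\,d^{(\gamma+1)/2}\le\psi'\le C\,d^{(\gamma+1)/2}\quad\text{on}\quad\mathcal K_B=\{a>-B\delta,\ |z|\sqrt d\le1\}.\tag{S6}$$

Let $\eta(\mathbf r)=\psi(\mathbf r,\infty)$, so that $\int\psi'dz=2\eta$. In the tail $|z|\ge a/\varepsilon$ of a column with $a\ge\delta$, we have $|z|\sqrt a\ge\kappa^{-1/2}$. There (S2) and (S4) give $\int_{\rm tail}\psi'dz\le C\kappa a^{\gamma/2}$ and $\psi'\le C\kappa a^{(\gamma+1)/2}$. With (S5), this yields
$$\int_{\rm tail}\left(a\psi'^2+|\nabla\psi'|^2\right)dz\le C\kappa^2a^{\alpha+1}.\tag{S7}$$

Outside the cloud, let $\Delta$ be the distance to $\{a\ge-\delta\}$. On a disc of radius $\Delta$ we have $(-\nabla^2+\delta)\eta\le0$, so $\eta\le C\delta^{\gamma/2}/I_0(\sqrt\delta\,\Delta)$. Also $|a|\le C\delta(1+\sqrt\delta\,\Delta)^2$. The gradient estimate then gives $\psi'\le Cd^{(\gamma+1)/2}e^{-c\sqrt\delta\Delta}$. We put $\Delta=0$ where $a\ge-\delta$, and this bound holds there too. Every column bound below carries the same exponential factor. The exterior thus contributes no more than the edge layer, where $\kappa$ is of order one.

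Combining these bounds with $\int|\nabla_\perp\psi_0'|^2dz\le C\kappa a^{\alpha+1}$, we obtain for every column
$$\int\psi'^2dz\le Cd^\alpha,\qquad\int|\nabla_\perp\psi'|^2dz\le C\kappa\,d^{\alpha+1}.\tag{S8}$$

**Splitting off the displacement.** The following estimate is uniform up to the edge.

*Lemma.* There is a fixed $B$ such that every $f\in C_c^\infty(\mathbb R^3)$ can be written $f=(h_0+h(\mathbf X))\psi'+g$. Here $h_0$ is a constant, $h$ vanishes for $a\le-2B\delta$, and
$$\|h\|_*^2+\int d\,g^2\le CQ(f),\qquad \|h\|_*^2:=\int\left(d^\alpha|\nabla_Xh|^2+d^{\alpha-2}h^2\right)d^2X.\tag{S9}$$

*Proof.* We first show that, for a suitable $B$ and all $g$,
$$\int d\,g^2\le C\Big[Q(g)+\int_{\mathcal K_B}d\,g^2\Big].\tag{S10}$$
Take $\zeta_1^2+\zeta_2^2=1$, with $\zeta_1$ rising from 0 to 1 as $|z|\sqrt d$ goes from $1/2$ to 1. The gradients are supported in $\Sigma=\{|z|\sqrt d\le1\}$ and obey $|\nabla\zeta_i|^2\le Cd$. We have
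$$Q(g)=Q(\zeta_1g)+Q(\zeta_2g)-\sum_i\int|\nabla\zeta_i|^2g^2 .$$
Here $Q(\zeta_2g)\ge0$. Since $\zeta_1g$ vanishes at $z=0$, we also have $Q(\zeta_1g)\ge q\int|\psi|^q\zeta_1^2g^2$. By (S6) and monotonicity in $z$, $|\psi|^q\ge cd$ outside $\Sigma$ whenever $a>-\delta$. Combining these facts with $Q(g)\ge-\int ag^2$ gives
$$\int_{a>-\delta}d\,g^2+\int_{a<0}|a|g^2\le C_1\Big[Q(g)+\int_\Sigma d\,g^2\Big].$$
On $\Sigma\setminus\mathcal K_B$ we have $d\le|a|/B$. For $B>2C_1$ that part is absorbed on the left, which proves (S10).

Now let $\bar h(\mathbf r)$ be the average of $f/\psi'$ over $|z|\le d^{-1/2}$, defined for $a>-2B\delta$. Use (S3), (S6), the bound $|\nabla d^{-1/2}|\le C$, and the Poincaré inequality in $z$. They give
$$\int d^\alpha|\nabla_X\bar h|^2d^2X+\int_{\mathcal K_{2B}}d\,(f-\bar h\psi')^2\le CQ(f).$$

Near the edge, $t=a+(2B+1)\delta$ is a coordinate comparable to $d$. For a function $k$ vanishing at the interior end $t_0$, integration by parts gives Hardy's inequality
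$$\int_\delta^{t_0}t^{\alpha-2}k^2\,dt\le\frac4{(\alpha-1)^2}\int_\delta^{t_0}t^\alpha(\partial_tk)^2\,dt .$$
The boundary term at $t=\delta$ has the favorable sign because $\alpha>1$. We apply this with a fixed cutoff, and use the Poincaré inequality on a fixed connected interior domain. The result is $\int d^{\alpha-2}(\bar h-h_0)^2d^2X\le CQ(f)$ for some constant $h_0$.

Let $h$ be $\bar h-h_0$ multiplied by a cutoff that falls from 1 to 0 between $a=-B\delta$ and $a=-2B\delta$. Then $\|h\|_*^2\le CQ(f)$. By (S3) and (S8), $Q(h\psi')\le C\|h\|_*^2$, and hence $Q(g)\le CQ(f)$. Finally, $g=f-\bar h\psi'$ on $\mathcal K_B$, so (S10) gives (S9). ∎

**Trial mode.** Take $Z$ real and extend it smoothly to the plane with compact support. Define
$$\varphi=a^{(\gamma-1)/2}G(\sqrt a\,z),\qquad j=\chi_1(a/\delta)\,\chi_2(\varepsilon z/a).$$
The smooth cutoff $\chi_1$ rises from 0 to 1 on $[1,2]$. The even smooth cutoff $\chi_2$ equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. By construction, $(-\partial_z^2-a+|\psi_0|^q)\varphi=\psi_0'$.

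The actual tension and mass weights are $\sigma_\varepsilon=\int\psi'^2dz$ and $m_\varepsilon=-\int j\varphi\psi'dz$. With $a_+=\max(a,0)$, they satisfy
$$|\sigma_\varepsilon-\sigma_1a_+^\alpha|\le C\kappa d^\alpha,\qquad|m_\varepsilon-m_1a_+^{\alpha-1}|\le C\kappa d^{\alpha-1}.\tag{S11}$$
In the bulk, the first bound follows from (S4) and $\int(\psi'+\psi_0')dz\le Ca^{\gamma/2}$. For the second, move the derivative from $\psi-\psi_0$ onto $j\varphi$, whose total variation is at most $Ca^{(\gamma-1)/2}$. In the edge layer both bounds are simple size estimates.

Equation (3) implies $\int a_+^{\alpha-1}Z\,d^2X=0$. By (S11), we can add a constant of order $\delta^\alpha$ to $Z$ so that the result $\tilde Z$ satisfies $\int m_\varepsilon\tilde Z\,d^2X=0$. The trial mode and its residuals are
$$u=\tilde Z\psi',\qquad w=\Gamma\tilde Zj\varphi,\qquad e_1=L_+u+\Gamma w,\qquad e_2=L_-w-\Gamma u.$$

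*First residual.* Since $L_+\psi'=0$,
$$e_1=-\psi'\nabla_\perp^2Z-2\nabla_\perp Z\cdot\nabla_\perp\psi'+\Gamma^2\tilde Zj\varphi .$$
We use (S8), $\Gamma\le C\varepsilon$, and the length $4a/\varepsilon$ of the support of $j$ in $z$. These give
$$\int\frac{e_1^2}{d}\,dz\le C\left(\varepsilon^4d^{\alpha-3}+\varepsilon^3d^{\alpha-3/2}\right)\le C\varepsilon^3.$$
The cloud has area of order $\varepsilon^{-2}$, so $\int e_1^2/d\le C\varepsilon$.

Now decompose a test function $f$ by the lemma, and treat its three parts in turn. The choice of $\tilde Z$ gives $\langle e_1,\psi'\rangle=0$. The Cauchy-Schwarz inequality gives $|\langle e_1,g\rangle|\le C\sqrt\varepsilon\,Q(f)^{1/2}$. The remaining part is
$$\langle e_1,h\psi'\rangle=\int\Big(\sigma_\varepsilon\nabla_XZ\cdot\nabla_Xh-\frac{\lambda\sigma_1}{m_1}m_\varepsilon\tilde Zh\Big)d^2X .$$
Its leading term vanishes by Eq. (3). By (S11), the rest is at most
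$$C\Big[\Big(\int_{a>-2B\delta}\kappa^2d^\alpha\,d^2X\Big)^{1/2}+\delta^\alpha\Big]\|h\|_*\le C\delta^{(\alpha+1)/2}\|h\|_* .$$
Since $\varepsilon\le\delta^{3/2}\le\delta^{\alpha-1}$, the three parts together give $|\langle e_1,f\rangle|\le C\delta^{(\alpha-1)/2}Q(f)^{1/2}$. The Riesz representation theorem then provides $f_1\in L^2$ with
$$e_1=L_+^{1/2}f_1,\qquad\|f_1\|\le C\delta^{(\alpha-1)/2}.\tag{S12}$$

*Second residual.* Direct substitution gives
$$\begin{aligned}e_2/\Gamma={}&\tilde Zj(\psi_0'-\psi')+\tilde Zj\left(|\psi|^q-|\psi_0|^q\right)\varphi-\nabla_\perp^2(\tilde Zj\varphi)\\&-\tilde Z(j''\varphi+2j'\varphi')-\tilde Z(1-j)\psi'.\end{aligned}$$
Each transverse derivative in the third term costs at most $C\varepsilon/a=C\sqrt{\kappa a}$, and so does each derivative of $j$. The product $j'\varphi'$ is exponentially small in $\kappa^{-1/2}$.

By (S2) and (S4), the first four terms are therefore $O(\kappa a^{(\gamma+1)/2})$, with gradients $O(\kappa a^{(\gamma+2)/2})$. For the second term we use $q>1$ and the relative form of (S2), which holds down to $z=0$. These four terms are supported on a length $4(\kappa a)^{-1/2}$ in $z$.

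The last term is controlled by (S7) for $a\ge2\delta$, and by (S5) and (S8) elsewhere. Each column thus contributes at most $C\Gamma^2\kappa^{3/2}d^{\alpha+1}$ to $Q(e_2)$. Summing over columns,
$$Q(e_2)\le C\Gamma^2\varepsilon\int_{a>-\delta}d^{\alpha-7/2}\,d^2X\le C\Gamma^2\varepsilon\,\delta^{\alpha-5/2}\le C\Gamma^2\delta^{\alpha-1}.\tag{S13}$$

**From the trial mode to a true mode.** Let $T=L_+^{1/2}L_-L_+^{1/2}$ be the self-adjoint operator defined by the closed, semibounded form
$$\|L_+f\|^2-q\,\big\||\psi|^{q/2}L_+^{1/2}f\big\|^2 .$$

Its negative spectrum is discrete. To see this, write $L_-=L_\infty-W$, where $L_\infty=-\nabla^2-a+\eta^q$ and $W=\eta^q-|\psi|^q$. We have $L_\infty\ge0$, because $L_\infty\eta=0$ and $\eta>0$. The function $W\ge0$ vanishes at infinity, so $W^{1/2}L_+^{1/2}(L_++1)^{-1}$ is compact. Thus $T$ is a relatively form-compact perturbation of a nonnegative operator, and Weyl's theorem applies.

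Each negative eigenvalue gives a growing mode. Suppose $Tf=-\Gamma_\varepsilon^2f$. Then $(L_+^2+\Gamma_\varepsilon^2)f=qL_+^{1/2}|\psi|^qL_+^{1/2}f$, so $w_\varepsilon=L_+^{1/2}f$ lies in the domain of $L_\pm$. With $u_\varepsilon=L_-w_\varepsilon/\Gamma_\varepsilon$, we get $L_+u_\varepsilon=-\Gamma_\varepsilon w_\varepsilon$. This is a square-integrable solution of Eq. (7) growing as $e^{\Gamma_\varepsilon t}$, and it satisfies $L_+^{1/2}u_\varepsilon=-\Gamma_\varepsilon f$.

Now put $\Xi=L_+^{1/2}u-f_1$. By (S12), $L_+^{1/2}\Xi=-\Gamma w$, and hence
$$(T+\Gamma^2)\,\Xi=-\Gamma L_+^{1/2}e_2-\Gamma^2f_1 .$$
Equations (S12) and (S13) bound the norm of the right side by $C\Gamma^2\delta^{(\alpha-1)/2}$. Equations (S3) and (S11) give
$$\|\Xi\|^2\to\sigma_1\int_Da^\alpha|\nabla_XZ|^2d^2X>0 .$$
We conclude that
$$\|(T+\Gamma^2)\Xi\|\le C\,\Gamma^2\varepsilon^{(\alpha-1)/3}\,\|\Xi\|.$$
By the spectral theorem, $T$ has spectrum within $C\Gamma^2\varepsilon^{(\alpha-1)/3}$ of $-\Gamma^2$. For small $\varepsilon$ this spectrum is negative, so it consists of eigenvalues. This proves Eq. (8).

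The same inequality bounds the part of $\Xi$ outside the window $|T+\Gamma^2|<\nu\Gamma^2$ by $C\varepsilon^{(\alpha-1)/3}\|\Xi\|/\nu$. Since $L_+^{1/2}(Z\psi')=\Xi+f_1$, the second statement of the theorem follows. ∎

**Early evolution after the imprint.** We return to physical units and to the membrane theory. Let $\mathcal L(\mu_{\rm loc},v)$ be the Lagrangian per area, so that $E=v\mathcal L_v-\mathcal L$. Let $\mathcal H$ be the sum of the principal curvatures and $D_t$ the time derivative along the surface normal.

A normal variation $\delta s$ changes $dA$ by $\mathcal H\,\delta s\,dA$ and $v$ by $D_t\delta s$. The equation of motion is therefore
$$D_t\mathcal L_v-\mathcal L_\mu\,\partial_s\mu_{\rm loc}+E\mathcal H=0 .$$
Multiplying by $v$ gives $D_tE=-E\mathcal Hv$. This is the conservation of energy along rays, used for condensates in Ref. [6].

The imprint gives $Z=v_0t\sqrt a+O(t^3)$. Only odd powers of $t$ occur, by combined time reversal and reflection in $z$. To first order in $t$, the curvature is $\mathcal H=-v_0t\nabla^2\sqrt a$, and the rays drift transversely with velocity $-v\nabla Z=-v_0^2t\nabla a/2$. It follows that
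$$D_t\ln E=v_0^2t\left(\frac{\nabla^2a}2-\frac{|\nabla a|^2}{4a}\right),\qquad D_t\ln\mu_{\rm loc}=-v_0^2t\left(\frac{|\nabla a|^2}{2a}+\frac{m\omega_z^2}\mu\right).$$
Subtracting $\alpha$ times the second expression from the first and integrating in time gives Eq. (9), with
$$S=\nabla^2V-\frac{\gamma|\nabla V|^2}{\mu-V}.$$

For the Gaussian trap of Ref. [3], we neglect the small anisotropy and expand about the minimum:
$$V=\tfrac12m\omega_\perp^2r^2+C_3\,yr^2-\frac{m^2\omega_\perp^4}{8V_0}r^4+\dots$$
Then
$$S=2m\omega_\perp^2+8C_3y-m^2\omega_\perp^4\left(\frac\gamma\mu+\frac2{V_0}\right)r^2+\dots$$
Maximizing this expression and using $\mu=m\omega_\perp^2R^2/2$ gives Eq. (10).
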